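# Minimizing the Sum of Radii with Any Fixed Number of Disks in Near-Cubic Time

Claude

*Autonomous unpublished manuscript*

## Abstract

Given $n$ points in $\mathbb R^d$, the $k$-MinSumRadius problem asks for $k$ balls of minimum total radius that cover them. For fixed $k$, the fastest known planar algorithm takes $O(n^{k-1}\operatorname{polylog} n)$ time [da Fonseca and Gerard '26].

We solve the problem exactly, for all fixed $k$ and $d$, in time $n^{d+1}\operatorname{polylog}(n\Delta)$, where $\Delta$ is the spread of the input. In the plane this is near-cubic for every fixed $k$. The algorithm rests on an exchange argument: where two optimal balls nearly touch, the costs of partial solutions order the points in a way that reveals how to divide them.

We also prove two lower bounds. Planar $3$-MinSumRadius is 3SUM-hard, so it has no near-linear algorithm unless 3SUM has one. When $k$ is part of the input, the Strong Exponential Time Hypothesis rules out time $O(n^{d+1-\varepsilon})$ in every fixed dimension $d\ge2$.

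## 1 Introduction

Geometric clustering divides a point set into $k$ groups so as to optimize some measure of their sizes [5]. In $k$-MinSumRadius, this measure is the sum of the radii of the groups' minimum enclosing balls. Two intersecting balls can be merged at no extra cost, so the clusters of an optimal solution can be enclosed in disjoint balls.

This extra structure makes exact algorithms possible. Gibson, Kanade, Krohn, Pirwani and Varadarajan [10] gave a polynomial-time algorithm in fixed dimension, with centers at input points. Its running time in the plane has been estimated as $O(n^{881})$ [1].

Attention has therefore turned to small $k$. Eppstein [8] solved the planar case $k=2$ in near-quadratic time. Abrahamsen, de Berg, Meijer, Nusser and Theocharous [1] obtained near-linear time for $k=2$ and near-quadratic time for $k=3$, by showing that linearly many separating lines suffice. They asked whether $k=3$ is solvable in near-linear time, whether much faster algorithms exist for larger $k$, and whether fine-grained lower bounds can be proved.

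Recently, da Fonseca and Gerard [9] extended the separator property to all $k$ and $d$. For fixed $k$ they obtain time $O(n^{k-1}\operatorname{polylog} n)$ in the plane, and $O(n^{k-\delta})$ in $\mathbb R^d$ for every $\delta<1/(\lceil d/2\rceil+1)$. Each separator is guessed, so each additional ball costs another factor $n$.

**Our results.** We show that these factors can be avoided. For all fixed $k$ and $d$, we compute an optimal solution in time $n^{d+1}\operatorname{polylog}(n\Delta)$ (Theorem 4). Here $\Delta$ is the ratio of the largest to the smallest distance between input points. Up to logarithmic factors, this is the time needed to list all balls defined by $d+1$ input points. Whenever $\Delta\le 2^{n^{o(1)}}$, the bound improves on [9] for all $k\ge5$ in the plane and all $k\ge d+2$ in higher dimensions.

We complement the algorithm with two reductions, both using $O(\log n)$-bit integer coordinates.

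- Planar $3$-MinSumRadius is at least as hard as 3SUM (Theorem 9). Although 3SUM is now known to be solvable in truly subquadratic time [2], the best bounds are around $n^{1.92}$ [17]. So the near-linear algorithm asked for in [1] would be a drastic improvement for 3SUM.
- If $k$ is part of the input, time $O(n^{d+1-\varepsilon})$ is impossible under the Strong Exponential Time Hypothesis (Theorem 11). In particular, the general planar problem then needs cubic time.

The main difficulty for the algorithm is a pair of optimal balls $A$ and $B$ that nearly touch. Approximate positions do not tell us which points near the contact belong to which ball, and trying all pairs of balls is too slow. We instead label each point $q$ by the cost $F(q)$ of the cheapest partial solution on $A$'s side that is stretched to reach $q$. A point of $B$ with a small label would let us merge two balls for free. Hence a threshold on $F$ separates the two sides, and the two balls can be chosen one after the other. Smaller clusters may lie in the gap, but some threshold splits at most one group of them, and we recurse on that group.

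Section 3 gives the algorithm. Sections 4 and 5 contain the lower bounds, and Section 6 lists what remains open.

**Other related work.** Approximation schemes parameterized by $k$ are given in [12], and parameterized hardness for graph metrics in [15]. Blank et al. [4] proved 3SUM-hardness for the $k$-center problem with six disks in the plane and with two balls in $\mathbb R^3$.

We use several known ideas. The center in Lemma 1(b) is the weighted center of Goodman and Goodman [11]. Our choice of a threshold is a nonlinear relative of the projection arguments in [1, 9]. We also use shifted grids [13] and branching on an uncovered point [3]. Section 4 encodes indices and values at two different scales, as in [4]. Chinese remainder encodings like the one in Section 5 appear in [7].

## 2 Preliminaries

Let $P\subset\mathbb R^d$ be the input, with $d\ge2$ fixed. We scale $P$ so that its smallest distance is $1$ and its diameter is $\Delta$. As in [1, 9], we work in the real RAM and compare sums of radii at unit cost. In Sections 2 and 3, $k$ is fixed, and $\tilde O$ hides a factor $(\log n\Delta)^{c}$ with $c=c(k,d)$.

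Balls are closed, a point is a ball of radius $0$, and $\emptyset$ serves as a dummy ball. The radius of $X$ is $r(X)$. For a family $\mathcal F$ of balls, $\operatorname{cost}(\mathcal F)$ is the sum of its radii, $r(\mathcal F)$ is its largest radius, and $P(\mathcal F)$ is the set of input points it covers.

**Lemma 1.** *Let $X$ and $Y$ be balls whose centers have distance $t$.*

*(a) Some ball of radius $\max\{r(X),r(Y),(r(X)+r(Y)+t)/2\}$ contains both.*

*(b) Suppose that $X$ and $Y$ intersect and both have radius at least $\rho>0$. Then some ball of radius $r(X)+r(Y)$ contains $X$, $Y$, and every point within distance $\rho$ of both.*

*Proof.* For (a), take the minimum enclosing ball. For (b), write $x,y$ for the radii and $c_X,c_Y$ for the centers, and put $c=(xc_X+yc_Y)/(x+y)$. Since $t\le x+y$, we have $|c-c_X|\le y$ and $|c-c_Y|\le x$. A point $q$ within distance $\rho$ of both balls satisfies
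$$|q-c|\le\frac{x(x+\rho)+y(y+\rho)}{x+y}=x+y-\frac{2xy}{x+y}+\rho\le x+y.\qquad\square$$

Fix an optimal solution $\mathcal O$ with as few balls as possible. Then

> $(\ast)$ every cover of $P$ with fewer balls than $\mathcal O$ costs strictly more than $\mathcal O$.

By Lemma 1(a), the balls of $\mathcal O$ are disjoint. Each is the minimum enclosing ball of its points, so its radius is $0$ or at least $1/2$. The *candidate balls* of a set $S$ are the minimum enclosing balls of its subsets of size at most $d+1$. If all input points in a ball of $\mathcal O$ belong to $S$, then that ball is a candidate ball of $S$.

Put $\delta=1/(100k)$.

**Lemma 2.** *Every $\mathcal D\subseteq\mathcal O$ can be partitioned into* groups *with the following properties.*

*(i) For distinct groups $\mathcal G,\mathcal G'$, the distance between $P(\mathcal G)$ and $P(\mathcal G')$ exceeds $\delta\max\{r(\mathcal G),r(\mathcal G')\}$.*

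*(ii) However a group $\mathcal G$ is split into two nonempty subfamilies, their point sets have distance at most $\delta r(\mathcal G)$.*

*(iii) $\operatorname{diam}P(\mathcal G)\le2.01\operatorname{cost}(\mathcal G)$ for every group $\mathcal G$.*

*Proof.* Start with one group per ball, and merge two groups as long as they violate (i). The merges connect the clusters of $\mathcal G$ by a tree whose edges have length at most $\delta r(\mathcal G)$. This gives (ii), and also $\operatorname{diam}P(\mathcal G)\le2\operatorname{cost}(\mathcal G)+k\delta r(\mathcal G)$. $\square$

Finally we need standard range searching. Suppose each point of a set $S$ has a real key. A *range* consists of the points whose coordinates and key lie in a union of $O(1)$ axis-parallel boxes in $\mathbb R^{d+1}$.

**Lemma 3.** *For $|S|=m$, we can list* canonical subsets *of $S$ of total size $\tilde O(m^{d+1})$ in time $\tilde O(m^{d+1})$, with the following property. For every range $T$ and ball $X$, each of $T\cap X$ and $T\setminus X$ is a union of $\tilde O(1)$ canonical subsets, which can be found in $\tilde O(1)$ time.*

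*Proof.* A range tree reduces the claim to $T=S$. Represent the ball with center $c$ and radius $r$ by $(c,r^2-|c|^2)\in\mathbb R^{d+1}$. The balls containing a given point then form a halfspace.

For the $m$ bounding hyperplanes, Chazelle [6] constructs in $O(m^{d+1})$ time a tree of nested simplices, of constant degree and depth $O(\log m)$. For a constant $\lambda>1$, depth $i$ has $O(\lambda^{i(d+1)})$ simplices, each crossed by at most $m/\lambda^i$ hyperplanes. The leaves are crossed by none.

For each simplex, divide the hyperplanes that cross its parent but not the simplex into two canonical subsets, according to their side. The total size is $O(m^{d+1})$. A query follows one path from the root, with ties broken by increasing $r$ infinitesimally. $\square$

## 3 Near-cubic algorithm for $k$-MinSumRadius

This section is devoted to our main result.

**Theorem 4.** *Fix $k$ and $d$. For $n$ points in $\mathbb R^d$ with spread $\Delta$, an optimal $k$-MinSumRadius clustering can be computed deterministically in time $O(n^{d+1}(\log n\Delta)^{c})$, where $c$ depends only on $k$ and $d$.*

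Section 3.1 describes the algorithm and bounds its running time. Section 3.2 proves the structural facts behind it, and Section 3.3 proves correctness.

### 3.1 Algorithm

A *task* $(S,\mathcal A,\mathcal B,j)$ consists of a set $S\subseteq P$, a list $\mathcal A$ of balls with weights $\mu(A)$, a list $\mathcal B$ of balls, and a budget $j$. One should think of $\mu(A)$ as the cost of a partial solution that includes $A$, and of $B\in\mathcal B$ as a ball that will be paid for later.

An *answer* assigns a number $\nu(B)$ to each $B\in\mathcal B$. This number is either $\infty$ or of the form $\mu(A)+\operatorname{cost}(\mathcal F)$, where $A\in\mathcal A$ and $\mathcal F$ is a family of at most $j$ balls covering $S\setminus(A\cup B)$. We store $A$ and $\mathcal F$ with it. Balls of infinite weight are always discarded.

Put $K=600dk^2$. The *$\sigma$-grid* is the standard grid of half-open cubes of side $\sigma$. Let $\sigma\in[1/(400dk),\Delta]$ be a power of two. A *$\sigma$-patch* of $S$ is the set of points of $S$ in a union of nonempty cells of the $\sigma$-grid, any two of which have distance at most $K\sigma$. Each point lies in $O(1)$ patches for each $\sigma$, and so in $\tilde O(1)$ patches altogether.

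The algorithm has three mutually recursive procedures.

**Procedure Islands.** This procedure covers the points left over by a known ball. It receives a set $S$ with keys, a budget $j$, and a list of *requests* $(T,X)$, where $T$ is a range and $X$ is a ball or $\emptyset$. For each request it returns a value $\operatorname{isl}_j(T,X)$, which is $\infty$ or the cost of at most $j$ balls covering $T\setminus X$.

1. For each request, build a search tree. A node records some chosen points, with budget $1$ each, and some chosen patches, each with a positive budget. Use Lemma 3 to find a point $q\in T\setminus X$ that is neither chosen nor in a chosen patch. If there is none, the node is a successful leaf. Otherwise branch over all ways to add $q$, or a patch containing $q$, while keeping the total budget at most $j$.
2. For each patch $Q$ and budget $i$, call Grid$(Q,\{\emptyset\},\mathcal B,i)$ with $\mu(\emptyset)=0$. Here $\mathcal B$ lists the balls $X$ of the requests whose trees use $Q$ with budget $i$.
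3. The value of a successful leaf is the sum of the answers $\nu(X)$ for its patches. Return the smallest value.

**Procedure Grid.** This procedure answers a task by placing the largest balls. It returns $\infty$ if $j=0$ or $\operatorname{diam}S=0$. Otherwise, with $\varepsilon=1/(100d^2k^2)$, it tries all combinations of the following choices.

- A scale $\rho=\varepsilon^i\operatorname{diam}(S)/(3k)$ with $0\le i\le k$.
- A grid of side $s=\rho/(10dk)$, shifted by $hs/(dk+1)$ in every coordinate, with $0\le h\le dk$.
- A tree with a root $b$, a second node $a$, and $p$ further nodes, where $1\le p\le j$.
- An assignment of each nonempty cell to a node or an edge. Let $T_x$ be the points assigned to node $x$, and $Z_y$ the points assigned to the edge from $y$ to its parent. We call these sets *parts*.
- Budgets $j_x\ge0$ for the parts $T_x$ and $j'_y\ge0$ for the parts $Z_y$, with sum $j-p$.

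There are $O(1)$ combinations. Each node receives a weighted list of balls. Node $a$ receives $\mathcal A$ with weights $\mu$, and node $b$ receives $\mathcal B$ with weights $0$. Every other node receives the candidate balls of $S$, weighted by radius. From the leaves upwards, compute for each ball $X$ in the list of $x$
$$\operatorname{val}_x(X)=\operatorname{weight}(X)+\operatorname{isl}_{j_x}(T_x,X)+\sum_{y\text{ child of }x}\nu_y(X).$$

If $Z_y=\emptyset$, then $\nu_y(X)=\min_Y\operatorname{val}_y(Y)$. Otherwise $\nu_y$ is the answer of Neck$(Z_y,\mathcal A_y,\text{list of }x,j'_y)$. The list $\mathcal A_y$ consists of those balls in the list of $y$ that have radius at least $\rho$ and meet every cell of $Z_y$, weighted by $\operatorname{val}_y$.

The answer $\nu(B)$ is the minimum of $\operatorname{val}_b(B)$ over all combinations.

**Procedure Neck.** This procedure answers a task in which two balls nearly touch. For $q\in S$ and $B\in\mathcal B$, define
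$$F(q)=\min\{\mu(A)+|q-p|/2 : A\in\mathcal A,\ p\in S\cap A\},\qquad \beta(B)=\min_{q\in S\cap B}F(q).$$
If $F$ is infinite, return $\infty$. Otherwise $|F(q)-F(q')|\le|q-q'|/2$, and we use $F$ as the key.

A *cut* is a pair $(\tau,Q)$, where $\tau$ is a number and $Q$ is empty or a patch. It partitions $S$ into $Q$ and the two ranges
$$L=\{q\in S\setminus Q:F(q)\le\tau\},\qquad R=\{q\in S\setminus Q:F(q)>\tau\}.$$
We generate two kinds of cuts and assign balls to them.

- *Plain cuts* are the pairs $(\tau,\emptyset)$ in which $\tau$ is a value of $F$. A ball $A\in\mathcal A$ is assigned to the largest such $\tau\le\mu(A)$. A ball $B\in\mathcal B$ is assigned to the $k+1$ largest such $\tau<\beta(B)$.
- *Scaled cuts* are generated for each power of two $u\in[1/(80k),\Delta]$ and each multiple $\tau$ of $u$ with $F(q)-40ku\le\tau\le F(q)$ for some $q\in S$.
  - Scan the points with $F>\tau$ by increasing $F$, and the points with $F\le\tau$ by decreasing $F$. In each scan, call the first $k(80k+2)^d$ distinct cells of the $u$-grid that are visited *seeds*.
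  - Generate $(\tau,\emptyset)$. Also generate $(\tau,Q)$ for each $\sigma$-patch $Q$ with $u/K<\sigma<u$ that meets a seed and contains points from both scans.
  - Assign $A$ to these cuts if $\mu(A)\le\tau\le\mu(A)+40ku$. Assign $B$ to them if $\beta(B)-40ku\le\tau\le\beta(B)$.

For each cut and each decomposition $j=j_1+j_0+j_2$, do the following.

1. Give each assigned $A$ the new weight $\mu(A)+\operatorname{isl}_{j_1}(L,A)$.
2. If $Q\ne\emptyset$, call Grid on $Q$ with the reweighted balls $A$, the assigned balls $B$, and budget $j_0$. If $Q=\emptyset$, give every assigned $B$ the smallest new weight as its value.
3. Add $\operatorname{isl}_{j_2}(R,B)$ to the value obtained for $B$.

The answer $\nu(B)$ is the smallest value obtained. The requests of all cuts are collected into one call of Islands on $S$ for each budget.

**Algorithm description.** The algorithm returns the cover behind $\operatorname{isl}_k(P,\emptyset)$. Each procedure only takes unions of covers and adds their costs and budgets. Hence every finite value is realized by a cover of the stated form.

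**Running time.** Define the *size* of a call on $m$ points as $m^{d+1}$ plus the length of its lists. We claim that a call of size $M$ does $\tilde O(M)$ work and makes calls of total size $\tilde O(M)$. For Grid this is immediate.

In Islands, each search tree has $\tilde O(1)$ nodes. Moreover $\sum_Q|Q|^{d+1}\le m^d\sum_Q|Q|=\tilde O(m^{d+1})$.

In Neck, tag each canonical subset of $S\cap A$ with $\mu(A)$, keeping the smallest tag. This yields $\min\{\mu(A):p\in A\}$ for every $p\in S$, and then $F$ in $O(m^2)$ further time. Each $\beta(B)$ is a minimum over $\tilde O(1)$ canonical subsets. There are $\tilde O(m)$ cuts, found in $\tilde O(m^2)$ time, and each ball is assigned to $\tilde O(1)$ of them. On the patch of a scaled cut we have $|F-\tau|=O(u)$. So for each $u$, a point lies in the patches of only $O(1)$ cuts, and again $\sum|Q|^{d+1}=\tilde O(m^{d+1})$.

Grid strictly decreases the budget, so the recursion has depth $O(k)$. The total time is $\tilde O(n^{d+1})$.

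### 3.2 Linear number of cuts

We first show that near-contacts between optimal balls form no cycles.

**Lemma 5.** *Let $\rho>0$. Join two balls of $\mathcal O$ of radius at least $\rho$ if their distance is at most $\gamma=\rho/(10k)$. The resulting graph is a forest.*

*Proof.* Suppose there is a cycle. Let $C$ be its smallest ball, with center $c$ and radius $r$, and let $X,Y$ be the neighbors of $C$ on it. Note that $\gamma\le r/30$.

The other balls of the cycle form a path. Merge them one at a time by Lemma 1(a). This gives a ball $M$ whose radius exceeds their total radius by at most $k\gamma/2\le r/20$.

The balls $X$ and $Y$ contain balls of radius $r$ whose centers $x,y$ are within distance $2r+\gamma$ of $c$. Since $X$ and $Y$ are disjoint, $|x-y|>2r$. The midpoint $z$ of $x$ and $y$ therefore satisfies
$$|z-c|^2\le(2r+\gamma)^2-r^2<(1.8r)^2.$$
By convexity, $M$ contains the ball of radius $r$ around $z$. So the center of $M$ is within distance $r(M)+0.8r$ of $c$. By Lemma 1(a), a ball of radius $r(M)+0.9r$ contains $M\cup C$. It is cheaper than the cycle, which contradicts the optimality of $\mathcal O$. $\square$

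Next we describe the tasks that are consistent with $\mathcal O$. A task $(S,\mathcal A,\mathcal B,j)$ is *faithful* if there are $A^*\in\mathcal A$ and $B^*\in\mathcal B$, each a ball of $\mathcal O$ or $\emptyset$, and families $\mathcal P,\mathcal D\subseteq\mathcal O$ with the following properties.

- **(F1)** $\mathcal P$, $\mathcal D$ and $\{B^*\}$ are disjoint, and $|\mathcal D|=j$.
- **(F2)** $P(\mathcal D)\subseteq S\subseteq P(\mathcal D)\cup A^*\cup B^*$. No ball of $\mathcal D$ is larger than a nonempty $A^*$ or $B^*$.
- **(F3)** If $A^*=\emptyset$, then $\mathcal P$ is empty and $\mathcal A=\{\emptyset\}$ with weight $0$. Otherwise $A^*\in\mathcal P$ and $\mu(A^*)\le\operatorname{cost}(\mathcal P)$. In that case each $A\in\mathcal A$ also belongs to a *witness*: a family of at most $|\mathcal P|$ balls, of cost at most $\mu(A)$, that covers $P(\mathcal P)\setminus S$.

An answer is *good* if $\nu(B^*)\le\operatorname{cost}(\mathcal P)+\operatorname{cost}(\mathcal D)$.

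A faithful task is *compact* if $j\ge1$ and $0<\operatorname{diam}S\le3k\,r(\mathcal D)$. It is *narrow* if $S$ meets both $A^*$ and $B^*$, and for some $\rho>0$ every ball of $\mathcal A\cup\{B^*\}$ has radius at least $\rho$ and is within distance $\rho$ of every point of $S$.

The following exchange argument is the key step.

**Lemma 6.** *In a narrow task, $F\le\mu(A^*)$ on $S\cap A^*$, and $F>\mu(A^*)+\operatorname{cost}(\mathcal D)$ on $S\cap B^*$.*

*Proof.* The first claim holds by the definition of $F$. For the second, let $q\in S\cap B^*$, and let $F(q)$ be attained by $A$ and $p$.

By Lemma 1(a), we can enlarge $A$ to contain $q$ while increasing its radius by at most $|q-p|/2$. The enlarged ball meets $B^*$. By Lemma 1(b), some ball $M$ of radius at most $r(A)+|q-p|/2+r(B^*)$ contains $A$, $B^*$ and all of $S$.

Remove $\mathcal P$, $\mathcal D$ and $B^*$ from $\mathcal O$, and insert the witness of $A$ with $M$ in place of $A$. The result covers $P$ with fewer balls than $\mathcal O$. Its cost is at most
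$$\operatorname{cost}(\mathcal O)-\operatorname{cost}(\mathcal P)-\operatorname{cost}(\mathcal D)+F(q).$$
By $(\ast)$ and (F3), $F(q)>\operatorname{cost}(\mathcal P)+\operatorname{cost}(\mathcal D)\ge\mu(A^*)+\operatorname{cost}(\mathcal D)$. $\square$

Consider a group $\mathcal G$ as in Lemma 2, with $P(\mathcal G)\subseteq S$. If $r(\mathcal G)=0$, it is a single point. Otherwise, let $\sigma$ be the power of two with
$$\delta r(\mathcal G)/(2d)<\sigma\le\delta r(\mathcal G)/d,$$
and let $Q(\mathcal G)$ be the points of $S$ in the cells of the $\sigma$-grid that meet $P(\mathcal G)$. Every point of $Q(\mathcal G)$ is within distance $\delta r(\mathcal G)$ of $P(\mathcal G)$. Hence $\operatorname{diam}Q(\mathcal G)\le3k\,r(\mathcal G)\le K\sigma$, and $Q(\mathcal G)$ is a $\sigma$-patch.

Let $X$ be $\emptyset$ or a ball of $\mathcal O\setminus\mathcal G$ with $r(X)\ge r(\mathcal G)$. We call $\mathcal G$ an *island of $S$ for $X$* if every point of $S$ outside $X\cup P(\mathcal G)$ has distance more than $\delta r(\mathcal G)$ from $P(\mathcal G)$.

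**Lemma 7.** *Consider a narrow task, and partition $\mathcal D$ into groups. Neck assigns both $A^*$ and $B^*$ to a cut $(\tau,Q)$ with the following properties.*

*(i) $L\cap B^*=\emptyset$ and $R\cap A^*=\emptyset$.*

*(ii) $Q$ is empty, or $Q=Q(\mathcal G_0)$ for a group $\mathcal G_0$ of positive radius.*

*(iii) Every other group either has all its points in $L$ and is an island of $S$ for $A^*$, or has all its points in $R$ and is an island of $S$ for $B^*$.*

*Proof.* Put $c=\mu(A^*)$ and $\Gamma=\beta(B^*)-c$. By Lemma 6, $\Gamma>\operatorname{cost}(\mathcal D)$, and every point with $c<F<c+\Gamma$ belongs to $P(\mathcal D)$. Since $S$ meets $A^*$, we also have $\Gamma\le\Delta/2$.

**Case 1:** *$\operatorname{cost}(\mathcal D)=0$.* Every group is a single point, so at most $k$ values of $F$ lie strictly between $c$ and $\beta(B^*)$. Thus $B^*$ is assigned to the plain cut of $A^*$, and this cut has all three properties.

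**Case 2:** *$\operatorname{cost}(\mathcal D)>0$.* Then $\Gamma>1/2$. Choose the power of two $u$ for which $N=\Gamma/u$ lies in $[20k,40k)$. The interval $[c+u,c+\Gamma-u]$ contains at least $N-3$ multiples of $u$.

Say that a group *straddles* $\tau$ if it has a point with $F\le\tau$ and a point with $F>\tau$. By Lemma 2(iii), the values of $F$ on a group $\mathcal G$ lie in an interval of length $1.005\operatorname{cost}(\mathcal G)$. So $\mathcal G$ straddles at most $1.005\operatorname{cost}(\mathcal G)/u+1$ multiples of $u$. Summing over the groups, at most $(1.005N+k)/2$ multiples are straddled by two or more groups. A group with $r(\mathcal G)\le u/(2k)$ straddles at most one multiple. Since
$$N-3>(1.005N+k)/2+k,$$
some multiple $\tau\in[c+u,c+\Gamma-u]$ is straddled by no group, or by exactly one group $\mathcal G_0$, which has $r(\mathcal G_0)>u/(2k)$. Put $Q=\emptyset$ or $Q=Q(\mathcal G_0)$ accordingly.

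Properties (i) and (ii) are clear. By Lemma 2(i), $Q$ contains no point of another group. A group $\mathcal G$ with $F\le\tau$ on all its points has distance at least $2u$ from $S\cap B^*$. Also $\delta r(\mathcal G)<\delta\Gamma<u$. Together with Lemma 2(i) and (F2), this makes $\mathcal G$ an island for $A^*$. Groups with $F>\tau$ are symmetric, so (iii) holds.

The pair $(u,\tau)$ is considered by Neck, and both $A^*$ and $B^*$ are assigned to its cuts. It remains to show that $Q(\mathcal G_0)$ is among the patches generated. Since $u/(2k)<r(\mathcal G_0)<40ku$, its scale satisfies $u/K<\sigma<u$. It contains points from both scans.

Some point $q\in P(\mathcal G_0)$ has $c<F(q)<c+\Gamma$. Indeed, otherwise $P(\mathcal G_0)$ would split into two nonempty sets, with $F\le c$ and $F\ge c+\Gamma$, at distance at least $2\Gamma$. No cluster of $\mathcal D$ meets both sets, as its diameter is less than $2\Gamma$. This would contradict Lemma 2(ii).

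In the scan that visits $q$, all points up to $q$ have $c<F<c+\Gamma$ and so belong to $P(\mathcal D)$. Each cluster of $\mathcal D$ has diameter less than $80ku$, so $P(\mathcal D)$ meets at most $k(80k+2)^d$ cells of the $u$-grid. Thus the cell of $q$ is a seed. $\square$

### 3.3 Correctness

**Lemma 8.** *The following hold for every budget $j\le k$.*

*(a) Grid gives a good answer to every compact task.*

*(b) Suppose that $T\setminus X=P(\mathcal D)$, where $|\mathcal D|\le j$ and $\mathcal D$ is a disjoint union of islands of $S$ for $X$. Then $\operatorname{isl}_j(T,X)\le\operatorname{cost}(\mathcal D)$.*

*(c) Neck gives a good answer to every narrow task.*

*Proof.* We use induction on $j$, proving (a), (b) and (c) in this order.

**Part (a).** All $k+1$ scales $\rho$ are at most $r(\mathcal D)$, and the intervals $(\varepsilon\rho,\rho)$ are disjoint. Choose $\rho$ so that its interval contains no radius of $\mathcal D$. Call a ball of $\mathcal D$ *small* if its radius is at most $\varepsilon\rho$. Call the other balls of $\mathcal D$, and $A^*$ and $B^*$ if nonempty, *large*. Large balls have radius at least $\rho$, and $\mathcal D$ contains at least one.

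A small ball has diameter less than $s/(dk+1)$. In each coordinate, it therefore meets the hyperplanes of at most one of the $dk+1$ grids. Choose a grid in which every small ball lies inside a cell.

Join two large balls if some cell contains a point of $S$ from each. Cells have diameter at most $\rho/(10k)$, so this graph is a forest by Lemma 5. In particular, no cell contains points of $S$ from three large balls. Add nodes for $A^*$ and $B^*$ if they are empty. Extend the forest to a tree in which $a$ represents $A^*$ and the root $b$ represents $B^*$.

Assign each cell to the edge or node formed by the large balls that have points of $S$ in it. If there are none, assign it to the root. Let the budget of each part be the number of small balls in it. Grid tries this combination, and all budgets are less than $j$.

Let $X_x$ be the ball of node $x$. Let $\mathcal P_x$ consist of:

- the balls of $\mathcal D$ that are nodes of the subtree of $x$;
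- the small balls in the parts assigned to the nodes and edges of this subtree;
- the family $\mathcal P$, if $a$ lies in this subtree.

We show from the leaves upwards that $\operatorname{val}_x(X_x)\le\operatorname{cost}(\mathcal P_x)$. At the root, this is claim (a).

The set $T_x\setminus X_x$ consists exactly of the points of the small balls in $T_x$. Their groups are islands of $T_x$ for $X_x$. By (b), $\operatorname{isl}_{j_x}(T_x,X_x)$ is at most their cost.

Now let $y$ be a child of $x$. If $Z_y$ is empty, then $\nu_y(X_x)\le\operatorname{val}_y(X_y)\le\operatorname{cost}(\mathcal P_y)$. Otherwise, let $\mathcal D_y$ be the small balls in $Z_y$. We claim that the call to Neck is narrow, with $X_y,X_x,\mathcal P_y,\mathcal D_y$ in the roles of $A^*,B^*,\mathcal P,\mathcal D$.

Conditions (F1) and (F2) hold by construction. Both $X_x$ and $X_y$ have points in every cell of $Z_y$, so $X_y\in\mathcal A_y$. All balls of $\mathcal A_y\cup\{X_x\}$ have radius at least $\rho$ and meet each of these cells, which gives the narrowness condition.

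For (F3), take $Y\in\mathcal A_y$ and consider the balls behind $\operatorname{val}_y(Y)$. If $a$ lies in the subtree of $y$ and $A^*\ne\emptyset$, include the witness of the ball selected at $a$. This is a family of at most $|\mathcal P_y|$ balls that includes $Y$ and costs at most $\operatorname{val}_y(Y)$. It covers all parts in the subtree, and also $P(\mathcal P)\setminus S$ if $a$ lies there. Every point of $P(\mathcal P_y)\cap S$ lies in one of these parts or in $Z_y$. So the family covers $P(\mathcal P_y)\setminus Z_y$, as required.

By (c), $\nu_y(X_x)\le\operatorname{cost}(\mathcal P_y)+\operatorname{cost}(\mathcal D_y)$. Adding the terms of $\operatorname{val}_x(X_x)$ proves the claim.

**Part (b).** Follow this branch of the search tree. When the point $q$ is found, let $\mathcal G$ be its island. Choose $q$ if $r(\mathcal G)=0$, and otherwise choose $Q(\mathcal G)$ with budget $|\mathcal G|$. This patch consists of $P(\mathcal G)$ and points of $X$. So each island is handled exactly once, and the branch ends in a successful leaf.

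The call to Grid for $Q(\mathcal G)$ is compact, with $A^*=\emptyset$, $B^*=X$ and $\mathcal D=\mathcal G$. By (a), it returns at most $\operatorname{cost}(\mathcal G)$ for $X$.

**Part (c).** Take the cut from Lemma 7. Let $\mathcal D_L$ and $\mathcal D_R$ be the unions of the groups in $L$ and in $R$. Put $j_1=|\mathcal D_L|$ and $j_2=|\mathcal D_R|$. We have $L\setminus A^*=P(\mathcal D_L)$ and $R\setminus B^*=P(\mathcal D_R)$. By (b), the new weight of $A^*$ is at most $\operatorname{cost}(\mathcal P\cup\mathcal D_L)$, and $\operatorname{isl}_{j_2}(R,B^*)\le\operatorname{cost}(\mathcal D_R)$. If $Q=\emptyset$, we are done.

Otherwise the call to Grid on $Q$ is compact, with $\mathcal P\cup\mathcal D_L$ and $\mathcal G_0$ in the roles of $\mathcal P$ and $\mathcal D$. To check (F3), extend the witness of an assigned ball $A$ by the balls behind $\operatorname{isl}_{j_1}(L,A)$. The result covers $(P(\mathcal P)\setminus S)\cup L$, which contains $P(\mathcal P\cup\mathcal D_L)\setminus Q$. By (a), the value obtained for $B^*$ is at most
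$$\operatorname{cost}(\mathcal P\cup\mathcal D_L)+\operatorname{cost}(\mathcal G_0)+\operatorname{cost}(\mathcal D_R)=\operatorname{cost}(\mathcal P)+\operatorname{cost}(\mathcal D).\qquad\square$$

*Proof of Theorem 4.* The groups of $\mathcal O$ are islands of $P$ for $\emptyset$. By Lemma 8(b), $\operatorname{isl}_k(P,\emptyset)\le\operatorname{cost}(\mathcal O)$. This value is realized by a cover with at most $k$ balls, which is therefore optimal. The running time was bounded in Section 3.1. $\square$

## 4 3SUM-hardness of $3$-MinSumRadius

**Theorem 9.** *Let $\alpha\ge1$. Suppose that planar $3$-MinSumRadius on $n$ points with $O(\log n)$-bit integer coordinates can be solved in $O(n^\alpha)$ time. Then 3SUM on $n$ integers of $O(\log n)$ bits has a bounded-error algorithm with running time $O(n^\alpha\operatorname{polylog} n)$.*

Adding distant points extends the theorem to every fixed $k\ge3$. We describe the construction in Section 4.1 and analyze it in Section 4.2.

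### 4.1 Construction

The 3SUM problem asks whether three given sets contain elements $a,b,c$ with $b-a=c$. We first pass to its convolution form [16]. Choose a random prime $N=\Theta(n\log n)$ with a sufficiently large constant. For $1\le i,j\le N$ and $|l|\le N$, let $A[i],B[j],C[l]$ be arbitrary elements of the three sets congruent to $i,j,l$ modulo $N$. Fill missing entries with integers that occur in no solution.

With probability at least $2/3$, the elements of a fixed solution are alone in their residue classes. It thus suffices to decide whether
$$B[j]-A[i]=C[j-i]\quad\text{for some }i,j.\tag{1}$$

Let $\varepsilon=N^{-c}$ for a large integer constant $c$. In this section and the next, $O^*$ hides factors $N^{O(1)}$ whose exponents do not depend on $c$. Put
$$\sigma=\varepsilon^4,\qquad g=\varepsilon^7,\qquad\lambda=\varepsilon^9,$$
and, with $A[N+1]=B[N+1]=0$,
$$s_i=ig+A[i]\lambda,\qquad t_j=jg+B[j]\lambda,\qquad\xi_l=(lg+C[l]\lambda)/2.$$
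We will use the functions
$$Y_0(s,t)=\sigma+\frac{(t-s)^2}{8\sigma}-\frac\kappa2(s+t+st),\qquad\Phi(s,t)=\sqrt{\Big(1+\frac{s+t}2\Big)^2+Y_0(s,t)^2},$$
where $\kappa=1/(\sigma+\sqrt{1+\sigma^2})$.

For $s,t=O^*(\varepsilon^7)$, differentiation gives:

- $Y_0=\sigma+O^*(\varepsilon^7)$ and $\Phi=1+O^*(\varepsilon^7)$;
- $\partial_sY_0,\ \partial_tY_0=-\frac12+O^*(\varepsilon^3)$ and $Y_0\,\partial_s\partial_tY_0=-\frac14+O^*(\varepsilon^3)$;
- $\partial_s\Phi,\ \partial_t\Phi=\frac12+O^*(\varepsilon^4)$.

Therefore
$$\Phi\,\partial_s\partial_t\Phi=\tfrac14+\partial_sY_0\,\partial_tY_0+Y_0\,\partial_s\partial_tY_0-\partial_s\Phi\,\partial_t\Phi=O^*(\varepsilon^3).$$
Integrating twice and using the symmetry of $\Phi$ gives
$$\Phi(s,t)=\Phi(s,0)+\Phi(t,0)-\Phi(0,0)+O^*(\varepsilon^{17}).\tag{2}$$

The point set has four parts.

**Ends.** These are the points $(\pm3,\sigma)$.

**Columns.** For $1\le i\le N+1$, left column $i$ consists of $a_i=(-1-s_i,0)$ and $a'_i=(-1-s'_i,\sigma)$, where
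$$s'_1=s_1-2\sigma^2,\qquad s'_{i+1}=2\Phi(s_i,0)-2\Phi(0,0)+g-2\sigma^2.$$
Note that $s'_i=s_i-2\sigma^2+O^*(\varepsilon^9)$. Right column $j$ consists of $b_j=(1+t_j,0)$ and $b'_j=(1+t'_j,\sigma)$, with $t'_j$ defined in the same way.

**Top points.** For $-N\le l<N$, put
$$m_l=\frac{\xi_l+\xi_{l+1}}{2\sigma},\qquad c_l=\sigma-\frac{\xi_l\xi_{l+1}}{2\sigma}.$$
Add the point $q_l=(-m_lv_l,v_l)$, where $v_l$ is the positive root of $(1+m_l^2)v^2-2c_lv-1=0$. Since $m_l=O^*(\varepsilon^3)$ and $c_l=\sigma+O^*(\varepsilon^{10})$, we have $1/v_l=\kappa+O^*(\varepsilon^6)$.

**Posts.** Consider the three intervals
$$[-3,-1-s_{N+1}],\qquad[-1-s'_1,1+t'_1],\qquad[1+t_{N+1},3].$$
Let $x$ lie in one of them, at distance $t\ge g/100$ from the nearer endpoint. A *post* at $x$ consists of the four points $(x,\sigma+h\sqrt t/10)$ for $h=0,1,2,3$. Place posts so that the intervals $[x-t/2400,x+t/2400]$ cover all such $x$. Letting $t$ grow geometrically from each endpoint, $O(\log(1/\varepsilon))$ posts suffice.

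### 4.2 Cost of a solution

**Lemma 10.** *For $1\le i,j\le N$, let $D_{ij}$ be the smallest disk containing $a_i$, $b_j$ and the top points. It passes through $a_i$ and $b_j$, its center has height $\sigma+O^*(\varepsilon^7)$, and*
$$r(D_{ij})=\Phi(s_i,t_j)+e_{ij}+O^*(\varepsilon^{17}).$$
*Here $e_{ij}=0$ if $i,j$ satisfy (1), and $e_{ij}\ge\varepsilon^{16}/32$ otherwise.*

*Proof.* Write $s=s_i$, $t=t_j$ and $x=(t-s)/2$. The disk through $a_i$ and $b_j$ with center $(x,y)$ has radius $\sqrt{(1+(s+t)/2)^2+y^2}$. It contains $q_l$ exactly when
$$y\ge c_l+m_lx-\frac{s+t+st}{2v_l}.$$
The lines $c_l+m_lx$ extend the chords of the parabola $\sigma+x^2/(2\sigma)$ between consecutive values $\xi_l$. So the least feasible height is
$$y=Y_0(s,t)+E+O^*(\varepsilon^{13}),\qquad E=\frac{(x-\xi_l)(\xi_{l+1}-x)}{2\sigma},$$
where $\xi_l\le x\le\xi_{l+1}$. Note that $E=O^*(\varepsilon^{10})$.

The resulting disk passes through $a_i$, $b_j$ and a top point. These form an acute triangle, because $y>0$ and the top point is close to $(0,1)$. Hence this disk is $D_{ij}$.

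We have $x-\xi_{j-i}=(B[j]-A[i]-C[j-i])\lambda/2$, and all other $\xi_l$ are at distance at least $g/4$ from $x$. Thus $E=0$ if (1) holds for $i,j$, and $E\ge\lambda g/(16\sigma)$ otherwise. The derivative of the radius with respect to $y$ lies between $\sigma/2$ and $2\sigma$, which gives the claim. $\square$

*Proof of Theorem 9.* For $1\le i,j\le N$, consider three disks: $D_{ij}$, the disk with diameter from $(-3,\sigma)$ to $a'_{i+1}$, and the disk with diameter from $b'_{j+1}$ to $(3,\sigma)$.

These disks cover the instance. The disk $D_{ij}$ contains the left columns up to $i$ and the right columns up to $j$. The shift by about $2\sigma^2$ puts $a_{i+1}$ inside the left disk, and all later left columns lie inside it too. The right side is symmetric. At a post with parameter $t$, the relevant disk has a vertical half-chord of length at least $\sqrt{0.9t}$, while the post lies within $0.4\sqrt t$ of the height of the center.

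By Lemma 10 and (2), the three radii sum to
$$\frac{2-s'_{i+1}}2+\frac{2-t'_{j+1}}2+r(D_{ij})=V+e_{ij}+O^*(\varepsilon^{17}),\tag{3}$$
where $V=2+\sqrt{1+\sigma^2}-g+2\sigma^2$. So if (1) has a solution, the optimum is at most $V+O^*(\varepsilon^{17})$.

Conversely, take a cover by at most three disks of cost at most $V+\varepsilon^{16}/100<3-0.9g$. Project it onto the $x$-axis. Two points of each post share a disk. This disk has radius at most $3$ and a vertical half-chord of length at least $\sqrt t/20$ at $x$. Its projection therefore contains $[x-t/2400,x+t/2400]$.

It follows that each gap in $[-3,3]$ either has length at most $g/100$, or lies between two consecutive columns on the same side and has length at most $1.1g$. There are at most two gaps, and their total length is at least $1.8g$. So there are exactly two, in different spaces between columns, and the three disks have disjoint projections.

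The two gaps cannot be on the same side. Otherwise the disk between them would have diameter $O^*(\varepsilon^7)$ but would contain a whole column, which has height $\varepsilon^4$. So the gaps lie between left columns $i,i+1$ and between right columns $j,j+1$, for some $i,j$. The cover then costs at least the left side of (3). This forces $e_{ij}=0$, so (1) has a solution.

Rounding all coordinates to multiples of $\varepsilon^{18}$ changes the optimum by $O(\varepsilon^{18})$. After scaling, we have $O(N)$ points with $O(\log N)$-bit integer coordinates. $\square$

## 5 A cubic lower bound for unrestricted $k$

The Strong Exponential Time Hypothesis (SETH) [14] states that for every $\eta>0$ there is a width $w$ such that $w$-SAT with $\nu$ variables cannot be solved in time $O(2^{(1-\eta)\nu})$.

**Theorem 11.** *Fix $d\ge2$ and $\eta>0$. Under SETH, no $O(n^{d+1-\eta})$-time algorithm solves $k$-MinSumRadius in $\mathbb R^d$ when $k$ is part of the input. This holds even for $O(\log n)$-bit integer coordinates.*

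We encode an assignment in the $d+1$ parameters of one large ball. The other balls are tiny and make the cost count the points that the large ball misses.

### 5.1 Encoding assignments

Take a $w$-SAT formula with $\nu$ variables and a large constant $t$. Divide the variables into $(d+1)t$ blocks of at most $b=\lceil\nu/((d+1)t)\rceil$ variables. Give each block a *type* in $\{0,\dots,d\}$, with $t$ blocks of each type. Give each block its own odd prime in $[2^b,2^{b+1}]$. A residue modulo this prime encodes an assignment to the block by its lowest bits. Put $N=2^{(b+1)t}=O(2^{\nu/(d+1)})$.

A *test* consists of a unit vector $u$, a positive integer $M$, and a set of *allowed* integers. Its *value* at $(y,z)\in\mathbb R^d\times\mathbb R$ is $M(\langle y,u\rangle+z)$.

For $v\in\mathbb Z^{d-1}$, put $M_v=|v|^2+1$ and $u_v=(2v,|v|^2-1)/M_v$. Writing $y=(y',y_d)$, a test with vector $u_v$ and multiplier $M_v$ has value
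$$\ell_v=(z-y_d)+2\langle y',v\rangle+(z+y_d)|v|^2.$$
Let $v_0,\dots,v_d$ be $0,e_1,\dots,e_{d-1},-e_1$. The values $\ell_{v_0},\dots,\ell_{v_d}$ are linear coordinates for $(y,z)$. If they are integers, then $2\ell_v$ is a polynomial in $v$ with integer coefficients. If they are even integers, then so is the polynomial $\ell_v$ itself, and $2z$ is an integer.

We create the following tests.

1. For $0\le i\le d$, the test $(u_{v_i},M_{v_i})$, with all integers allowed.
2. For each set $J$ of at most $w$ blocks, a test $(u_v,M_v)$. By the Chinese remainder theorem, choose $v$ with coordinates in $[0,N^{w/t})$ such that $v\equiv v_i$ modulo the prime of each block of type $i$ in $J$. An integer is allowed if its residues encode assignments to the blocks of $J$ that satisfy all clauses lying within these blocks.
3. For each test $(u,M)$ above, the test $(-u,M)$, with all integers allowed.

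There are $T=O(1)$ tests. Their values sum to $Sz$, where $S$ is the sum of their multipliers. Let $V=\Theta(N^{1+2w/t})$ be an integer, with a sufficiently large constant.

**Lemma 12.** *If the formula is satisfiable, then at some $(y,z)$ with $|y|+|z|=O(N)$, every test has an allowed value in $[-V,V]$. Conversely, if at some $(y,z)$ every test is within $1/V$ of an allowed value, then the formula is satisfiable.*

*Proof.* Suppose that all $\ell_{v_i}$ are integers and that the test of $J$ has an integer value. Then this value is congruent to $\ell_{v_i}$ modulo the prime of each block of type $i$ in $J$, because the primes are odd.

Given a satisfying assignment, choose each $\ell_{v_i}$ as an even integer in $[0,2N)$ that encodes the blocks of type $i$. All values, including the values $2Mz-\ell_v$ of the opposite tests, are then allowed integers. They have size $O(N^{1+2w/t})$.

For the converse, round each $\ell_{v_i}$ to the nearest integer. This changes every value by $o(1)$. The value of the test of $J$ becomes a multiple of $1/2$ within $o(1)$ of an allowed integer, so it equals that integer. Hence the rounded $\ell_{v_i}$ encode a satisfying assignment. $\square$

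### 5.2 Construction and analysis

For each test and each integer $\theta\in[-V,V]$, create two *marks*. Put both at $\theta$ if $\theta$ is allowed. Otherwise put one at $\theta$ and one at $\theta+1/2$. Let $o(\ell)$ be the number of marks of the test that exceed $\ell$, and define the *excess*
$$e(\ell)=o(\ell)+2\ell-2V.$$
For $\ell\ge-V$, counting the marks shows that $e(\ell)\ge0$, with equality at allowed integers in $[-V,V]$. Moreover, if $e(\ell)<1$, then $\ell$ is within $e(\ell)/2$ of an allowed integer.

Let $m=\Theta(V)$ be the total number of these marks. Give each test $m+1$ further marks at $-V$, which leaves $o(\ell)$ unchanged for $\ell\ge-V$. Put $k=2m+1$, $\varepsilon=N^{-c}$ and $f=\varepsilon/(2S)$. The point set has three parts.

- **Mark points.** A mark $\theta$ of the test $(u,M)$ becomes the point $(1+\varepsilon\theta/M)u'$. Here $u'$ is a unit vector within $O^*(\sqrt\varepsilon)$ of $u$. The vectors $u'$ of different marks have distance at least $\sqrt\varepsilon$.
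- **Core.** We place $8k$ equally spaced points on a circle of radius $\rho_0=1-\varepsilon V$ around the origin.
- **Pairs.** We place $m$ pairs of points at distance $2f$. The pairs have distance at least $10$ from each other and from the origin.

Let $X(y,z)$ be the ball with center $\varepsilon y$ and squared radius $1+2\varepsilon z+\varepsilon^2|y|^2$. It contains a point $p$ exactly when $|p|^2-2\varepsilon\langle p,y\rangle\le1+2\varepsilon z$. For the point of a mark $\theta$, this condition reads
$$\theta\le M(\langle y,u\rangle+z)+O^*\big(\sqrt\varepsilon\,(1+|y|)\big),\tag{4}$$
with an error term of either sign. For $|y|,|z|=O^*(1)$, the radius is $1+\varepsilon z+O^*(\varepsilon^2)$. Since $\varepsilon z=2fSz$, we also have
$$\varepsilon z+f\sum o(\ell)=2fVT+f\sum e(\ell),\tag{5}$$
where the sums run over all tests and $\ell$ is the value at $(y,z)$.

*Proof of Theorem 11.* Suppose that the formula is satisfiable. Take $(y,z)$ from Lemma 12 and increase $z$ by $O^*(\sqrt\varepsilon)$. The resulting ball contains the core and misses at most $o=\sum o(\ell)\le m$ mark points, where the values $\ell$ are taken before the increase. Cover these by balls of radius $0$. Cover $o$ of the pairs by one ball each, and the other pairs by two balls of radius $0$ each. This uses at most $k$ balls. By (5), the cost is at most $1+2fVT+O^*(\varepsilon^{3/2})$.

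Conversely, take a cover of cost at most $1+2fVT+f/V=1+O^*(\varepsilon)$. A ball of radius $\rho<\rho_0$ meets the core circle in an arc of angle at most $\pi\rho/\rho_0$. If it contains $h$ core points, then $\rho\ge\rho_0(h-1)/(4k)$. Covering the core by $k$ such balls would cost at least $1.75\rho_0$. So some ball $X=X(y,z)$ has radius at least $\rho_0$, and the others have total radius $O^*(\varepsilon)$.

Each of the other balls contains at most one core point. Hence $X$ meets the core and misses all pairs. Each of the other balls also contains either at most one mark point, or points of at most one pair. If $X$ misses $o$ mark points, it follows that $o\le m$ and that at least $o$ pairs are covered by a single ball. So the cost is at least $r(X)+fo$.

As $o\le m$, the ball $X$ contains the point of a mark at $-V$ from every test. The bound on $r(X)$ gives $z\le O^*(1)$. The vectors $u_{v_i}$ span $\mathbb R^d$. Applying (4) to the tests with vectors $\pm u_{v_i}$ therefore gives $|y|\le O^*(1)+O^*(\sqrt\varepsilon)|y|$. Thus $|y|=O^*(1)$, and then also $|z|=O^*(1)$.

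Increase $z$ by $O^*(\sqrt\varepsilon)$, enough to absorb the error in (4). At the new point, each test has a value $\ell\ge-V$, and $X$ misses the points of all its marks above $\ell$. By (5), the cost is at least
$$1+2fVT+f\sum e(\ell)-O^*(\varepsilon^{3/2}).$$
Hence $\sum e(\ell)\le2/V$, and the formula is satisfiable by Lemma 12.

The two cases differ in cost by $\Omega(f/V)$, so we may round the coordinates to multiples of $\varepsilon^2$. The instance has $n=\Theta(N^{1+2w/t})$ points and is built in time $n\cdot\nu^{O(1)}$. We may assume $\eta\le1$. The supposed algorithm then solves $w$-SAT in time
$$O\big(2^{\nu(1+2w/t)(1-\eta/(d+1))}\big).$$
For large $t$ this is $O(2^{(1-\eta/(2d+2))\nu})$, whatever the value of $w$. This contradicts SETH. $\square$

## 6 Conclusion

For inputs of polynomially bounded spread, any fixed number of disks can be placed optimally in near-cubic time, and any fixed number of balls in $\mathbb R^d$ in time $\tilde O(n^{d+1})$. Three disks are already as hard as 3SUM, and for unrestricted $k$ the exponent cannot go below $d+1$ under SETH.

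These bounds do not determine the complexity for fixed $k$. Theorem 11 uses $k=\Theta(n)$, so it does not show that Theorem 4 is optimal. In the plane, the question is whether near-quadratic time is possible for every fixed $k$.

Our algorithm also has two limitations. Its running time depends on the spread, and its hidden constant grows more than exponentially in $k$, so we do not claim that it is practical. An algorithm with running time $n^{d+1}(k\log n)^{O(1)}$ would remove both limitations and would match Theorem 11 up to factors depending on $k$.
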